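\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ee}{\varepsilon}
\newcommand{\nb}{\overline{n}}
\newcommand{\mb}{\overline{m}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Id}{\operatorname{Id}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{pb}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[UMD spaces and the uniform structure of $\ell_p$-sums]{Asymptotic geometry of UMD spaces and the uniform structure of $\ell_p$-sums}
\author{Claude}
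\date{Autonomous unpublished manuscript}

\keywords{Uniform homeomorphisms, coarse Lipschitz embeddings, UMD spaces, asymptotic smoothness, asymptotic convexity, Hamming graphs}

\begin{abstract}
We prove that $(\sum_n \ell_r^n)_{\ell_p}$ is determined by its uniform structure, and even by its coarse structure, for all $p,r\in(1,\infty)$. This settles the cases left open by a theorem of Kalton. The main step is to show that, among UMD spaces, the power types of asymptotic uniform smoothness and of asymptotic uniform convexity are preserved by coarse Lipschitz embeddings, up to renorming and with no loss in the exponent. We also characterize, by concentration on Hamming graphs, the UMD spaces that have an equivalent asymptotically uniformly smooth norm of power type $p$.
\end{abstract}

\maketitle

\section{Introduction}

In 1996, Johnson, Lindenstrauss and Schechtman \cite{JLS} proved that a Banach space uniformly homeomorphic to $\ell_p$, $1<p<\infty$, is linearly isomorphic to it. They raised the problem of deciding which other classical spaces are determined in this way by their uniform structure \cite[Section 8, Problem (1)]{JLS}. Kalton and Randrianarivony \cite{KR} completed the case of $\ell_p\oplus\ell_q$, for $p,q\in(1,\infty)\setminus\{2\}$, by means of a concentration inequality for maps defined on Hamming graphs. The next natural family consists of the spaces $(\sum_n\ell_r^n)_{\ell_p}$, $1<p,r<\infty$, which are isomorphic to the reflexive Besov spaces on the circle. Kalton \cite{K1} treated part of this family. We quote his result from the recent book of Baudier and Lancien \cite[Chapter 12]{BaL} (see Section 2 for all definitions).

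\begin{theorem}[Kalton]\label{thm Kalton}
If $1<p<r\le2$ or $2\le r<p<\infty$, then every Banach space coarsely equivalent to $(\sum_n\ell_r^n)_{\ell_p}$ is isomorphic to it.
\end{theorem}

Kalton's proof has a nonlinear half, which gives estimates on spreading models, and a linear half, which turns them into an embedding into an $\ell_p$-sum of finite-dimensional spaces. The restrictions on the exponents come from the second half. To our knowledge, the question has remained open whenever $p\neq r$ lies between $r$ and $2$, and in particular for $p=2$. We answer it for all exponents.

\begin{theorem}\label{thm main}
Let $p,r\in(1,\infty)$ and $Y=(\sum_n\ell_r^n)_{\ell_p}$. Every Banach space that is coarsely equivalent or uniformly homeomorphic to $Y$ is isomorphic to $Y$. Moreover, every Banach space that coarse Lipschitz embeds into $Y$ is isomorphic to a subspace of $Y$.
\end{theorem}

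The proof uses very little about $\ell_r$. The decisive hypothesis is the unconditionality of martingale differences (UMD).

\begin{theorem}\label{thm sums}
Let $p\in(1,\infty)$ and let $Y$ be an $\ell_p$-sum of finite-dimensional spaces. Assume that $Y$ is a UMD space.
\begin{enumerate}
\item[(i)] Every Banach space that coarse Lipschitz embeds into $Y$ is isomorphic to a subspace of an $\ell_p$-sum of finite-dimensional spaces.
\item[(ii)] If $Y$ also has the uniform approximation property and is isomorphic to $\ell_p(Y)$, then both conclusions of Theorem \ref{thm main} hold for $Y$.
\end{enumerate}
\end{theorem}

This rests in turn on a rigidity result for asymptotic uniform smoothness and convexity of power type $p$ (in short, $p$-AUS and $p$-AUC).

\begin{theorem}\label{thm moduli}
Let $p\in(1,\infty)$ and let $X$ be a separable UMD space.
\begin{enumerate}
\item[(i)] $X$ has an equivalent $p$-AUS norm if and only if it has the Hamming concentration property HFC$_{p,d}$.
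\item[(ii)] If $X$ coarse Lipschitz embeds into a separable reflexive $p$-AUS (resp. $p$-AUC) space, then $X$ has an equivalent $p$-AUS (resp. $p$-AUC) norm.
\end{enumerate}
\end{theorem}

Let us compare this with what is known without UMD. Godefroy, Kalton and Lancien \cite{GKL} showed that a space uniformly homeomorphic to a $p$-AUS space has an equivalent $(p-\ee)$-AUS norm for every small $\ee>0$. Kalton \cite{K2} showed that the loss is unavoidable, even when the first space is uniformly homeomorphic to an $\ell_p$-sum of finite-dimensional spaces. Baudier, Kalton and Lancien \cite{BKL} proved that the class of separable reflexive spaces having both an AUS and an AUC renorming is stable under coarse Lipschitz embeddings, but without control of the power types. Finally, Fovelle \cite{F2} constructed reflexive spaces with HFC$_{p,d}$ and no equivalent AUS norm. So the UMD assumption cannot be dropped from Theorems \ref{thm sums}(i) and \ref{thm moduli}.

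The difficulty is that nonlinear arguments give information on finite arrays of weakly null sequences, whereas renormings require information on weakly null trees of unbounded height. In general sequences and arrays do not control trees (see \cite{OS,BLMS}). We show that arrays do control trees in a UMD space. Informally, a vector chosen at random in a long list has almost the same law as the next vector of the list. The comparison theorem for tangent martingales, due to McConnell and Hitczenko, then allows one to replace each vector of a branch by its next sibling. That sibling may be chosen after the whole subtree above the original vector, so the branch becomes an array, read in reverse order. We carry this out with a Burkholder function, which produces the equivalent norms directly.

Section 2 gathers the definitions and the known results we use. Section 3 contains the renorming theorem, and Theorem \ref{thm moduli} is proved in Section 4. In Section 5 we deduce Theorems \ref{thm sums} and \ref{thm main} and give further examples.

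\section{Definitions and notation}

Banach spaces are real. Apart from ultrapowers, they are assumed to be separable. This costs nothing in Theorems \ref{thm main} and \ref{thm sums}, since a space that coarse Lipschitz embeds into a separable space is separable. We write $X\simeq Y$ for linear isomorphism, and $p$ always belongs to $(1,\infty)$.

We fix a free ultrafilter $\U$ on $\N$. The symbol $\lim_n$ denotes the limit along $\U$, and in an iterated limit the rightmost limit is taken first. The ultrapower of $Y$ is $Y_\U$. The expression ``weakly null sequence'' has its ordinary meaning.

\subsection{Coarse Lipschitz embeddings and ultrapowers}

A map $f:X\to Y$ is a \emph{coarse Lipschitz embedding} if there are $A,B,L>0$ such that
\begin{equation}\label{eq CL}
A\|x-x'\|-B\le\|f(x)-f(x')\|\le L\|x-x'\|+B\qquad(x,x'\in X).
\end{equation}
The spaces $X$ and $Y$ are \emph{coarsely equivalent} if there are coarse Lipschitz embeddings $f:X\to Y$ and $g:Y\to X$ such that $g\circ f-\Id_X$ and $f\circ g-\Id_Y$ are bounded maps. For Banach spaces this agrees with the usual notion, and uniformly homeomorphic spaces are coarsely equivalent (see \cite[Proposition 1.11]{BL}). The next result goes back to Ribe and to Heinrich and Mankiewicz \cite{HM}. We recall the argument.

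\begin{prop}\label{prop HM}
Let $Y$ be superreflexive. If $X$ coarse Lipschitz embeds into $Y$, then $X$ is isomorphic to a subspace of $Y_\U$. If $X$ is coarsely equivalent to $Y$, this subspace can be taken complemented.
\end{prop}

\begin{proof}
The map $\tilde f(x)=(f(nx)/n)_n$ is a bi-Lipschitz embedding of $X$ into the reflexive space $Y_\U$. It has a G\^ateaux derivative $T$ at some point $x_0$ \cite[Theorem 6.42]{BL}, and $T$ is an isomorphic embedding. In particular $X$ is reflexive. In the second case, the formulas
\[
\tilde g((y_n)_n)=w\text{-}\lim_n g(ny_n)/n,\qquad h(y)=w\text{-}\lim_n n\big(\tilde g(\tilde f(x_0)+y/n)-x_0\big)
\]
define Lipschitz maps from $Y_\U$ to $X$, with $\tilde g\circ\tilde f=\Id_X$ and hence $h\circ T=\Id_X$. So $T(X)$ is a reflexive Lipschitz retract of $Y_\U$. By a theorem of Lindenstrauss \cite[Corollary 7.3]{BL}, it is complemented.
\end{proof}

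\begin{lemma}\label{lem local}
Let $Y$ be superreflexive, let $E,F$ be finite-dimensional, and let $a:E\to Y_\U$ and $b:Y_\U\to F$ be operators. For every $\ee>0$ there are $a':E\to Y$ and $b':Y\to F$ with $\|a'\|\le\|a\|+\ee$, $\|b'\|\le\|b\|+\ee$ and $\|b'a'-ba\|\le\ee$.
\end{lemma}

\begin{proof}
Since $(Y_\U)^*=(Y^*)_\U$ (see \cite{He}), there are bounded sequences of operators $a_n:E\to Y$ and $b_n:Y\to F$ such that $ae=(a_ne)_n$ and $b((y_n)_n)=\lim_nb_ny_n$. As $E$ and $F$ are finite-dimensional, $\lim_n\|a_n\|=\|a\|$, $\lim_n\|b_n\|=\|b\|$ and $\lim_nb_na_n=ba$. Take $a'=a_n$ and $b'=b_n$ for a suitable $n$.
\end{proof}

A space $Y$ has the \emph{uniform approximation property} (UAP) if there are $\lambda\ge1$ and $k:\N\to\N$ such that every $m$-dimensional subspace of $Y$ is fixed pointwise by an operator on $Y$ of norm at most $\lambda$ and rank at most $k(m)$. This property clearly passes to $Y_\U$ and to complemented subspaces. The spaces $\ell_r$ have the UAP \cite{PR}, and $\ell_p(E)$ has it whenever $E$ does \cite[Section 9]{He}.

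\subsection{Asymptotic smoothness and convexity}

The moduli of asymptotic uniform smoothness and convexity of $X$ are
\[
\overline\rho_X(t)=\sup_{\|x\|=1}\inf_{H}\sup_{h\in H,\,\|h\|=1}\|x+th\|-1,\qquad
\overline\delta_X(t)=\inf_{\|x\|=1}\sup_{H}\inf_{h\in H,\,\|h\|=1}\|x+th\|-1,
\]
where $H$ ranges over the closed finite-codimensional subspaces of $X$. The norm is \emph{$p$-AUS} if $\overline\rho_X(t)\le Ct^p$ on $(0,1]$ for some $C$. It is \emph{$p$-AUC} if $\overline\delta_X(t)\ge ct^p$ on $(0,1]$ for some $c>0$.

For reflexive $X$, these moduli can be computed with weakly null sequences (see \cite{JLPS,BaL}). Thus the norm is $p$-AUS if and only if, for some $C$,
\begin{equation}\label{eq AUS}
\lim_n\|x+x_n\|^p\le\|x\|^p+C^p\lim_n\|x_n\|^p
\end{equation}
for all $x\in X$ and all weakly null $(x_n)$. It is $p$-AUC if and only if, for some $c>0$,
\begin{equation}\label{eq AUC}
\lim_n\|x+x_n\|^p\ge\|x\|^p+c^p\lim_n\|x_n\|^p
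\end{equation}
for all such $x$ and $(x_n)$. The weak topology is metrizable on bounded sets, so these inequalities extend to bounded sequences that tend weakly to $0$ along $\U$. An $\ell_p$-sum of finite-dimensional spaces satisfies both, with $c=C=1$. The converse is due to Johnson, Lindenstrauss, Preiss and Schechtman \cite[Proposition 2.11]{JLPS}; see also \cite{OS}.

\begin{theorem}\label{thm JLPS}
A separable reflexive space with an equivalent $p$-AUS norm and an equivalent $p$-AUC norm is isomorphic to a subspace of an $\ell_p$-sum of finite-dimensional spaces.
\end{theorem}

\subsection{Arrays and concentration}

An \emph{array} in $X$ is a finite, possibly empty, list $\sigma=(\xi^1,\dots,\xi^k)$ of weakly null sequences $\xi^j=(\xi^j_n)_n$. If $h:X\to\mathbb R$ is bounded on bounded sets, we put
\[
h(\sigma)=\lim_{n_1}\cdots\lim_{n_k}h(\xi^1_{n_1}+\dots+\xi^k_{n_k}),
\]
with $h(\varnothing)=h(0)$. This gives a meaning to expressions such as $\|\sigma\|$ or $V(x,y+\sigma)$. We also put
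\[
|\sigma|_p=\Big(\sum_{j=1}^k\lim_n\|\xi^j_n\|^p\Big)^{1/p}.
\]
We write $(\xi,\sigma)$ for the array obtained by placing a weakly null sequence $\xi$ in front of $\sigma$.

\begin{definition}
The space $X$ has \emph{upper $\ell_p$ array estimates} if there is $C$ such that $\|\sigma\|\le C|\sigma|_p$ for every array $\sigma$. It has \emph{lower $\ell_p$ array estimates} if there is $c>0$ such that $\|\sigma\|\ge c|\sigma|_p$ for every array $\sigma$.
\end{definition}

These are estimates on the asymptotic models, in the sense of Halbeisen and Odell \cite{HO}, generated by weakly null sequences. If $h$ is convex and continuous, then $\lim_nh(z+\xi_n)\ge h(z)$ for weakly null $\xi$. Hence deleting a sequence from an array does not increase $\|\sigma\|$, and therefore
\begin{equation}\label{eq unc}
\|(\epsilon_1\xi^1,\dots,\epsilon_k\xi^k)\|\le2\|\sigma\|\qquad(\epsilon_j=\pm1).
\end{equation}

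For an infinite $\M\subset\N$, let $[\M]^k$ be the set of increasing $k$-tuples in $\M$. These are the vertices of a Hamming graph, in which two tuples are adjacent if they differ in exactly one coordinate. For $F:[\N]^k\to X$, let $\Lip_j(F)$ be the supremum of $\|F(\nb)-F(\mb)\|$ over the pairs that differ only in the $j$-th coordinate. The following property was introduced by Fovelle \cite{F1}.

\begin{definition}
The space $X$ has \emph{HFC$_{p,d}$} if there is $\lambda$ such that, for every $k$ and every bounded $F:[\N]^k\to X$, some infinite $\M\subset\N$ satisfies
\[
\diam F([\M]^k)\le\lambda\Big(\sum_{j=1}^k\Lip_j(F)^p\Big)^{1/p}.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 6.1]{KR}}, in the formulation of \cite{F1,F2}]\label{thm KR}
Every reflexive space with an equivalent $p$-AUS norm has HFC$_{p,d}$.
\end{theorem}

As noted in \cite{F2}, if $X$ coarse Lipschitz embeds into a space with HFC$_{p,d}$, then $X$ has HFC$_{p,d}$. Indeed, if $F$ is not constant, it suffices to apply the property to $\nb\mapsto f(tF(\nb))$ with $t$ so large that the constant $B$ in \eqref{eq CL} is negligible.

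\subsection{UMD spaces}

The space $X$ is \emph{UMD} if, for some (equivalently, every) $p\in(1,\infty)$, there is a constant $C$ such that
\[
\Big\|\sum_i\epsilon_id_i\Big\|_{L_p(X)}\le C\Big\|\sum_id_i\Big\|_{L_p(X)}
\]
for all finite $X$-valued martingale difference sequences $(d_i)$ and all signs $\epsilon_i$. This property passes to subspaces, to ultrapowers and to $\ell_p(X)$, and the spaces $\ell_r$, $1<r<\infty$, have it. UMD spaces are superreflexive (see \cite[Chapter 4]{HNVW} for these facts). In particular they have the Banach--Saks property, so every weakly null sequence has a subsequence whose Ces\`aro means tend to $0$ in norm.

Two martingale difference sequences $(d_i)$ and $(e_i)$ for the same filtration $(\mathcal F_i)$ are \emph{tangent} if, for each $i$, $d_i$ and $e_i$ have the same conditional law given $\mathcal F_{i-1}$. The next theorem was proved independently by Hitczenko and by McConnell \cite[Theorem 2.2]{Mc}; see also \cite[Theorem 6.1]{MS}.

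\begin{theorem}\label{thm tangent}
If $X$ is UMD and $1<p<\infty$, there is a constant $C$ such that $\|\sum_ie_i\|_{L_p(X)}\le C\|\sum_id_i\|_{L_p(X)}$ for all finite tangent martingale difference sequences $(d_i)$ and $(e_i)$ in $L_p(X)$.
\end{theorem}

\section{From arrays to renormings}

The goal of this section is the following linear result.

\begin{theorem}\label{thm arrays}
Let $X$ be a UMD space. Then $X$ has an equivalent $p$-AUS (resp. $p$-AUC) norm if and only if it has upper (resp. lower) $\ell_p$ array estimates.
\end{theorem}

We first encode Theorem \ref{thm tangent} in a function of two variables, following the method of Burkholder \cite{Bu}. Let $\mathcal B$ be the class of functions $V:X\times X\to\mathbb R$ that are Lipschitz on bounded sets and satisfy
\begin{equation}\label{eq B}
V(x,y)\le\E V(x+d,y+e)
\end{equation}
for all $x,y\in X$, whenever $d$ and $e$ are $X$-valued random variables on a finite probability space with mean zero and the same law. No assumption is made on the joint law of $d$ and $e$. If $V\in\mathcal B$ and $\sigma$ is an array, then $(x,y)\mapsto V(x+\sigma,y)$ and $(x,y)\mapsto V(x,y+\sigma)$ belong to $\mathcal B$, because limits along $\U$ commute with finite averages.

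\begin{lemma}\label{lem Burkholder}
Let $X$ be UMD. There are $\Gamma\ge1$ and $U\in\mathcal B$ such that:
\begin{enumerate}
\item[(a)] $\|x\|^p-2^{p-1}\|y\|^p\le U(x,y)\le\Gamma\|x\|^p-\|y\|^p$ for all $x,y\in X$;
\item[(b)] $U(tx,ty)=|t|^pU(x,y)$ for all real $t$;
\item[(c)] $U(\cdot,y)$ is convex for every $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider two martingale difference sequences $(d_i)_{i=1}^m$ and $(e_i)_{i=1}^m$, $m\ge0$, for the same filtration on a finite probability space. Call them an \emph{admissible pair} if, for each $i$, either $d_i$ and $e_i$ have the same conditional law given the past, or $e_i$ is identically $0$. Write $S=\sum d_i$ and $S'=\sum e_i$, and let $\|\cdot\|_p$ be the norm of $L_p(X)$. The sequence $(e_i)$ is tangent to a sequence obtained from $(d_i)$ by replacing some terms by $0$. By UMD and Theorem \ref{thm tangent}, there is $\gamma$ such that $\|S'\|_p\le\gamma\|S\|_p$ for every admissible pair. Put $\Gamma=1+2^{p-1}(2\gamma)^p$ and
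\[
U(x,y)=\inf\E\big(\Gamma\|x+S\|^p-\|y+S'\|^p\big),
\]
where the infimum is over all admissible pairs.

The empty pair gives the upper bound in (a). For any admissible pair, let $\rho=\|x+S\|_p$. Since $\E S=0$, we have $\|x\|\le\rho$, so $\|S\|_p\le2\rho$ and $\|S'\|_p\le2\gamma\rho$. Therefore
\begin{equation}\label{eq rho}
\E\big(\Gamma\|x+S\|^p-\|y+S'\|^p\big)\ge\Gamma\rho^p-2^{p-1}\big(\|y\|^p+(2\gamma\rho)^p\big)=\rho^p-2^{p-1}\|y\|^p .
\end{equation}
This gives the lower bound in (a). It also shows that, for $\|x\|,\|y\|\le R$, the infimum may be restricted to the pairs with $\|S\|_p\le R'$, where $R'$ depends only on $R$, $\Gamma$ and $p$. On this bounded set, $U$ is thus an infimum of functions with a common Lipschitz constant. So $U$ is Lipschitz on bounded sets. Property (b) is clear.

Now let $d$ and $e$ be mean-zero variables on a finite probability space $\Omega$, and assume that they have the same law or that $e=0$. Let $\ee>0$. For each $\omega\in\Omega$, choose an admissible pair that attains $U(x+d(\omega),y+e(\omega))$ up to $\ee$. Realize these pairs on the product of $\Omega$ and their probability spaces. Form a new pair whose first step is $(d,e)$, followed, for one $\omega$ after another, by the steps of the pair attached to $\omega$ multiplied by $\mathbf 1_{\{\omega\}}$. The new pair is admissible, so
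\[
U(x,y)\le\E U(x+d,y+e)+\ee.
\]
This proves that $U\in\mathcal B$, and the case $e=0$ gives (c).
\end{proof}

The key observation is that, for functions in $\mathcal B$, the two variables may be moved along the same weakly null sequence at different times, in either order.

\begin{lemma}\label{lem shift}
Let $X$ be UMD, $V\in\mathcal B$, $x,y\in X$, and let $\xi$ be a weakly null sequence. Then
\[
V(x,y)\le\lim_n\lim_mV(x+\xi_n,y+\xi_m)\quad\text{and}\quad V(x,y)\le\lim_n\lim_mV(x+\xi_m,y+\xi_n).
\]
\end{lemma}

\begin{proof}
The class $\mathcal B$ is stable under exchanging the two variables, so it is enough to prove the first inequality. Put $g(n,m)=V(x+\xi_n,y+\xi_m)$ and $\ell=\lim_n\lim_mg(n,m)$, and let $\ee>0$. Choose inductively $n_1<n_2<\cdots$ in the set $\{n:\lim_mg(n,m)<\ell+\ee\}\in\U$ so that $g(n_i,n_j)<\ell+\ee$ whenever $i<j$. After passing to a subsequence, we may assume that $z_N=\frac1N\sum_{i=1}^N\xi_{n_i}$ tends to $0$ in norm.

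Let $I$ be uniformly distributed on $\{1,\dots,N\}$. Let $I^+=I+1$ if $I<N$, and $I^+=1$ if $I=N$. The variables $d=\xi_{n_I}-z_N$ and $e=\xi_{n_{I^+}}-z_N$ have mean zero and the same law. By \eqref{eq B} and the Lipschitz property of $V$, there is $K$ independent of $N$ such that
\[
V(x,y)\le\E g(n_I,n_{I^+})+K\|z_N\|\le\frac{N-1}N(\ell+\ee)+\frac{\sup|g|}N+K\|z_N\| .
\]
Let $N\to\infty$ and then $\ee\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm arrays}]
Array estimates are isomorphic invariants, and they follow from \eqref{eq AUS} or \eqref{eq AUC} by iteration. For the converse, let $U$ and $\Gamma$ be given by Lemma \ref{lem Burkholder}. As in Pisier's renorming theorem \cite{Pi}, the new norms come from extremal problems. We use the fact that a convex, even, $p$-homogeneous function which is equivalent to $\|\cdot\|^p$ is the $p$-th power of an equivalent norm.

\smallskip
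\emph{Lower estimates.} Assume that $\|\sigma\|\ge c|\sigma|_p$ for all arrays $\sigma$, and define
\[
\psi(x)=\sup_\sigma\big(U(x,\sigma)+c^p|\sigma|_p^p\big).
\]
By (a), we have $U(x,\sigma)\le\Gamma\|x\|^p-\|\sigma\|^p$, so $\psi(x)\le\Gamma\|x\|^p$. The empty array gives $\psi(x)\ge\|x\|^p$. By (b) and (c), $\psi$ is even, $p$-homogeneous and convex. So $\psi^{1/p}$ is an equivalent norm.

Let $\xi$ be weakly null, put $a=\lim_n\|\xi_n\|$, and fix an array $\sigma$. Apply the first inequality of Lemma \ref{lem shift} to $V(x,y)=U(x,y+\sigma)$ at the point $(x,0)$. We get
\[
U(x,\sigma)\le\lim_nU\big(x+\xi_n,(\xi,\sigma)\big)\le\lim_n\psi(x+\xi_n)-c^p|\sigma|_p^p-c^pa^p .
\]
Taking the supremum over $\sigma$ yields
\[
\lim_n\psi(x+\xi_n)\ge\psi(x)+c^pa^p\ge\psi(x)+c^p\Gamma^{-1}\lim_n\psi(\xi_n).
\]
This is \eqref{eq AUC} for the norm $\psi^{1/p}$.

\smallskip
\emph{Upper estimates.} Assume that $\|\sigma\|\le C|\sigma|_p$ for all arrays $\sigma$. Put $K=\Gamma C^p$ and
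\[
\varphi(y)=\inf_\sigma\big(K|\sigma|_p^p-U(\sigma,y)\big).
\]
By (a), we have $-U(\sigma,y)\ge\|y\|^p-\Gamma\|\sigma\|^p$, so $\varphi(y)\ge\|y\|^p$. The empty array gives $\varphi(y)\le2^{p-1}\|y\|^p$. By (b), $\varphi$ is even and $p$-homogeneous.

Let $\xi$, $a$ and $\sigma$ be as before. Apply the second inequality of Lemma \ref{lem shift} to $V(x,y)=U(x+\sigma,y)$ at the point $(0,y)$. We get
\[
U(\sigma,y)\le\lim_nU\big((\xi,\sigma),y+\xi_n\big)\le K|\sigma|_p^p+Ka^p-\lim_n\varphi(y+\xi_n).
\]
Taking the infimum over $\sigma$ yields
\begin{equation}\label{eq phi}
\lim_n\varphi(y+\xi_n)\le\varphi(y)+Ka^p .
\end{equation}

The function $\varphi$ need not be convex. Let $\check\varphi(y)$ be the infimum of $\sum t_i\varphi(y_i)$ over all ways of writing $y$ as a finite convex combination $\sum t_iy_i$. Then $\check\varphi$ is convex, even and $p$-homogeneous, and $\|\cdot\|^p\le\check\varphi\le\varphi$. For any such decomposition of $y$, \eqref{eq phi} gives
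\[
\lim_n\check\varphi(y+\xi_n)\le\sum_it_i\lim_n\varphi(y_i+\xi_n)\le\sum_it_i\varphi(y_i)+Ka^p .
\]
Hence $\lim_n\check\varphi(y+\xi_n)\le\check\varphi(y)+K\lim_n\check\varphi(\xi_n)$. This is \eqref{eq AUS} for the equivalent norm $\check\varphi^{1/p}$.
\end{proof}

\begin{rmk}
By Theorems \ref{thm arrays} and \ref{thm JLPS}, a UMD space with both upper and lower $\ell_p$ array estimates embeds into an $\ell_p$-sum of finite-dimensional spaces. Superreflexivity would not be enough: the $p$-convexified Tsirelson space \cite{FJ} has both estimates and does not contain $\ell_p$.
\end{rmk}

\section{Stability under coarse Lipschitz embeddings}

We now obtain array estimates from nonlinear hypotheses. The UMD property is not needed for this. The link between Hamming graphs and upper estimates for asymptotic models is known (see \cite{KR,BLMS,BaL}), and we include the short proof.

\begin{prop}\label{prop upper}
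A Banach space with HFC$_{p,d}$ has upper $\ell_p$ array estimates.
\end{prop}

\begin{proof}
Let $\sigma=(\xi^1,\dots,\xi^k)$ be an array, $a_j=\lim_n\|\xi^j_n\|$ and $\ee>0$. Put $F(\nb)=\sum_j\xi^j_{n_j}$. Choosing its elements one at a time in suitable members of $\U$, we find an infinite set $\M_0$ such that
\[
\|\xi^j_n\|\le a_j+\ee\quad(n\in\M_0,\ j\le k),\qquad\|F(\nb)\|\ge\|\sigma\|-\ee\quad(\nb\in[\M_0]^k).
\]
On $[\M_0]^k$ we have $\Lip_j(F)\le2(a_j+\ee)$. So there is an infinite $\M\subset\M_0$ with
\[
\diam F([\M]^k)\le2\lambda\Big(\sum_j(a_j+\ee)^p\Big)^{1/p}.
\]
As $m_1\to\infty$, $F(\mb)$ tends weakly to $0$. Hence $\|F(\nb)\|\le\diam F([\M]^k)$ for every $\nb\in[\M]^k$. Letting $\ee\to0$ gives $\|\sigma\|\le2\lambda|\sigma|_p$.
\end{proof}

Lower estimates come from an iterated midpoint argument. It is a variant, for arrays, of the one used by Kalton \cite{K1} for spreading models.

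\begin{prop}\label{prop lower}
If $X$ coarse Lipschitz embeds into a reflexive $p$-AUC space $Y$, then $X$ has lower $\ell_p$ array estimates.
\end{prop}

\begin{proof}
Let $f$ satisfy \eqref{eq CL} and let $Y$ satisfy \eqref{eq AUC}. For $t>0$ and $u\in X$, put
\[
M_t(u)=\sup_{x\in X}\frac{\|f(x+tu)-f(x)\|}t\le L\|u\|+\frac Bt .
\]
We claim that, if $\xi$ is weakly null and $a=\lim_n\|\xi_n\|$, then
\begin{equation}\label{eq midpoint}
\lim_n\frac{M_t(u+\xi_n)^p+M_t(u-\xi_n)^p}2\ge M_{2t}(u)^p+\Big(\frac c2\Big)^p\Big(Aa-\frac Bt\Big)_+^p .
\end{equation}
Fix $x\in X$. Let $y_n=f(x+t\xi_n)$, let $y$ be the weak limit of $(y_n)$ along $\U$, and let $b=\lim_n\|y_n-y\|$. By the triangle inequality and the weak lower semicontinuity of the norm,
\[
2b\ge\lim_n\lim_m\|y_n-y_m\|\ge At\lim_n\lim_m\|\xi_n-\xi_m\|-B\ge Ata-B .
\]
By \eqref{eq AUC},
\begin{align*}
t^p\lim_nM_t(u+\xi_n)^p&\ge\lim_n\|y_n-f(x-tu)\|^p\ge\|y-f(x-tu)\|^p+c^pb^p,\\
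t^p\lim_nM_t(u-\xi_n)^p&\ge\lim_n\|f(x+tu)-y_n\|^p\ge\|f(x+tu)-y\|^p+c^pb^p .
\end{align*}
By convexity, the average of the right-hand sides is at least
\[
\Big\|\frac{f(x+tu)-f(x-tu)}2\Big\|^p+\Big(\frac c2\Big)^p(Ata-B)_+^p.
\]
Dividing by $t^p$ and taking the supremum over $x$ proves \eqref{eq midpoint}.

Now let $\sigma=(\xi^1,\dots,\xi^k)$ be an array and $a_j=\lim_n\|\xi^j_n\|$. For $0\le j\le k$, put
\[
\mu_j=2^{-j}\sum_{\epsilon\in\{-1,1\}^j}\lim_{n_1}\cdots\lim_{n_j}M_{2^{k-j}t}\Big(\sum_{i=1}^j\epsilon_i\xi^i_{n_i}\Big)^p .
\]
Then $\mu_0=0$. Applying \eqref{eq midpoint} at the scale $2^{k-j}t\ge t$ to the innermost limit gives
\[
\mu_j\ge\mu_{j-1}+(c/2)^p(Aa_j-B/t)_+^p.
\]
On the other hand, \eqref{eq unc} gives $\mu_k\le(2L\|\sigma\|+B/t)^p$. Summing over $j$ and letting $t\to\infty$, we obtain $\|\sigma\|\ge\frac{cA}{4L}|\sigma|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm moduli}]
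One implication in (i) is Theorem \ref{thm KR}. The other follows from Proposition \ref{prop upper} and Theorem \ref{thm arrays}. The smooth case of (ii) follows from Theorem \ref{thm KR} and (i), since HFC$_{p,d}$ is stable under coarse Lipschitz embeddings. The convex case follows from Proposition \ref{prop lower} and Theorem \ref{thm arrays}.
\end{proof}

\section{Applications}

\subsection{Rigidity of $\ell_p$-sums}

The first part of Theorem \ref{thm sums} is now immediate.

\begin{proof}[Proof of Theorem \ref{thm sums}(i)]
Suppose that $X$ coarse Lipschitz embeds into $Y$. By Proposition \ref{prop HM}, $X$ embeds linearly into $Y_\U$, so $X$ is UMD. Since $Y$ is reflexive, $p$-AUS and $p$-AUC, Theorems \ref{thm moduli} and \ref{thm JLPS} give the conclusion.
\end{proof}

For the second part, we have to pass from an arbitrary $\ell_p$-sum to $Y$ itself. As in Kalton's proof of Theorem \ref{thm Kalton}, this is where the UAP is used. We need a version of the blocking technique of Johnson and Zippin \cite{JZ}.

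\begin{lemma}\label{lem blocking}
Let $X$ be a closed subspace of $W=(\sum_iF_i)_{\ell_p}$, where each $F_i$ is finite-dimensional. Let $J:X\to Z$ be an isomorphic embedding that is the pointwise limit of a sequence of finite rank operators, and let $\delta>0$. Then there are finite rank operators $A_n:X\to Z$ and $Q_n:W\to W$, with $A_n=0$ and $Q_n=0$ for $n\le0$, having the following properties.
\begin{enumerate}
\item[(a)] The operator $\Delta_n=Q_n-Q_{n-1}$ acts on $F_i$ as multiplication by a scalar $\theta_n(i)\ge0$. For each $i$, we have $\sum_n\theta_n(i)=1$, and $\theta_n(i)\ne0$ for only one value or two consecutive values of $n$.
\item[(b)] For every $x\in X$ and $n\ge1$, there is $x_n\in X$ with
\[\|A_nx-Jx_n\|+\|Q_nx-x_n\|\le2^{-n}\delta\|x\|.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_l\to J$ be the given finite rank operators, and let $P_l$ be the projection of $W$ onto its first $l$ summands. Let $\pi$ be the quotient map from $Z\oplus_1W$ onto $G=(Z\oplus_1W)/\{(Jx,x):x\in X\}$. The finite rank operators $K_lx=\pi(T_lx,P_lx)$ from $X$ to $G$ tend pointwise to $0$, so they are uniformly bounded.

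As $X$ is reflexive, the product of the unit balls of $X$ and $G^*$ is compact for the weak and weak$^*$ topologies. On this compact space, the functions $(x,g^*)\mapsto g^*(K_lx)$ are continuous, uniformly bounded and tend pointwise to $0$. So they tend weakly to $0$ in the space of continuous functions. By Mazur's theorem, there are finite sets $I_1<I_2<\cdots$ of integers and numbers $t_l\ge0$ such that
\[
\sum_{l\in I_n}t_l=1\qquad\text{and}\qquad\Big\|\sum_{l\in I_n}t_lK_l\Big\|<2^{-n}\delta.
\]
Put $A_n=\sum_{l\in I_n}t_lT_l$ and $Q_n=\sum_{l\in I_n}t_lP_l$. Then (b) holds by the definition of the quotient norm.

The operator $Q_n$ acts on $F_i$ as multiplication by $q_n(i)=\sum_{l\in I_n,\,l\ge i}t_l\in[0,1]$. We have $q_n(i)=1$ for large $n$, and $q_n(i)>0$ implies $q_m(i)=1$ for all $m>n$. This gives (a).
\end{proof}

With the notation of the lemma, define $\alpha_0:W\to\ell_p(W)$ and $\beta_0:\ell_p(W)\to W$ by
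\[
\alpha_0w=(\Delta_nw)_{n\ge1},\qquad\beta_0((w_n)_n)=\sum_{n\ge1}(\Delta_{n-1}+\Delta_n+\Delta_{n+1})w_n .
\]
Property (a) and the convexity of $\|\cdot\|^p$, applied in each $F_i$, give
\begin{equation}\label{eq alpha}
\tfrac12\|w\|\le\|\alpha_0w\|\le\|w\|,\qquad\|\beta_0\|\le3,\qquad\beta_0\alpha_0=\Id_W .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm sums}(ii)]
Write $Y=(\sum_nE_n)_{\ell_p}$, and suppose that $X$ coarse Lipschitz embeds into $Y$. By part (i), we may assume that $X$ is a subspace of an $\ell_p$-sum $W$ of finite-dimensional spaces. By Proposition \ref{prop HM}, there is an isomorphic embedding $J:X\to Y_\U$. Since $Y_\U$ has the UAP, there is $\lambda$ such that every finite-dimensional subspace of $Y_\U$ is fixed pointwise by a finite rank operator of norm at most $\lambda$. As $X$ is separable, $J$ is the pointwise limit of a sequence of finite rank operators.

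\smallskip
\emph{Step 1: $X$ embeds linearly into $Y$.} Apply Lemma \ref{lem blocking} with $Z=Y_\U$, and put $D_n=A_n-A_{n-1}$. For $x\in X$, take $x_n$ as in (b), with $x_0=0$, and let $z_n=x_n-x_{n-1}$. Then
\[
\sum_n\|D_nx-Jz_n\|\le2\delta\|x\|,\qquad\sum_n\|\Delta_nx-z_n\|\le2\delta\|x\| .
\]
If $\delta$ is small enough in terms of $\|J\|$ and $\|J^{-1}\|$, it follows from \eqref{eq alpha} that $x\mapsto(D_nx)_n$ is an isomorphic embedding of $X$ into $(\sum_nD_n(X))_{\ell_p}$. Each $D_n(X)$ is a finite-dimensional subspace of $Y_\U$, so it is $2$-isomorphic to a subspace of $Y$. Thus $X$ embeds into $\ell_p(Y)\simeq Y$.

\smallskip
From now on we assume that $X$ is coarsely equivalent to $Y$. By Proposition \ref{prop HM}, we may choose $J$ so that there is an operator $P:Y_\U\to X$ with $PJ=\Id_X$.

\smallskip
\emph{Step 2: $X$ is isomorphic to a complemented subspace of $Y$.} The identity $\Id_X=PJ$ is the pointwise limit of a sequence of finite rank operators. Apply Lemma \ref{lem blocking} again, this time to the embedding $\Id_X$ and with $\delta=1/40$. We obtain new finite rank operators $A_n:X\to X$ and $Q_n:W\to W$ such that $\|A_nx-Q_nx\|\le2^{-n}\delta\|x\|$ for $x\in X$. Put $D_n=A_n-A_{n-1}$, and define $\alpha:X\to\ell_p(X)$ and $\beta:\ell_p(X)\to X$ by
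\[
\alpha x=(D_nx)_n,\qquad\beta((x_n)_n)=\sum_n(A_{n+1}-A_{n-2})x_n .
\]
These operators are within $2\delta$ of the restrictions of $\alpha_0$ and $\beta_0$. So they are bounded, and \eqref{eq alpha} gives
\[
\|\beta\alpha-\Id_X\|\le2\delta(1+2\delta)+6\delta\le\tfrac14 .
\]

Fix $\eta\in(0,1)$ with $\eta\|\alpha\|\|\beta\|\le1/4$. For each $n$, let $R_n$ be a finite rank operator on $Y_\U$, of norm at most $\lambda$, that fixes $JD_n(X)$ pointwise. Apply Lemma \ref{lem local} to the restriction of $J$ to $D_n(X)$ and to the finite rank operator $PR_n$. We get operators $a_n:D_n(X)\to Y$ and $b_n:Y\to X$, bounded uniformly in $n$, such that
\[
\|b_na_nz-z\|\le\eta\|z\|\qquad(z\in D_n(X)).
\]
The operators $x\mapsto(a_nD_nx)_n$ from $X$ to $\ell_p(Y)$ and $(y_n)_n\mapsto\beta((b_ny_n)_n)$ from $\ell_p(Y)$ to $X$ are bounded. Their composition is within $1/4$ of $\beta\alpha$, hence invertible. So $X$ is isomorphic to a complemented subspace of $\ell_p(Y)\simeq Y$.

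\smallskip
\emph{Step 3: $Y$ is isomorphic to a complemented subspace of $X$.} By Step 2, we now regard $X$ as a complemented subspace of $Y$. The space $X$ is superreflexive, so Proposition \ref{prop HM} shows that $\ell_p(Y)\simeq Y$ is isomorphic to a complemented subspace of $X_\U$. By Lemma \ref{lem local} and a small perturbation, the identities of the spaces $\ell_p^N(E_n)$ factor through $X$ with bounds independent of $n$ and $N$. Composing with a projection from $Y$ onto $X$, we find a constant $K$ with the following property. For all $n$ and $N$, there are operators
\[
u^i:E_n\to X,\qquad v^i:Y\to E_n\qquad(1\le i\le N)
\]
of norm at most $K$, such that $v^iu^i=\Id_{E_n}$ and $v^iu^j=0$ for $i\ne j$.

Let $P_m$ be the projection of $Y$ onto its first $m$ summands, with $P_0=0$. Fix $n$, $m$ and $\ee'>0$. The pairs $(P_mu^i,v^iP_m)$ lie in a bounded subset of a finite-dimensional space, and neither the set nor the space depends on $N$. So, if $N$ is large, two of these pairs, with indices $i\ne j$, are $\ee'$-close. The operators $u=u^i-u^j$ and $v=\frac12(v^i-v^j)$ then satisfy
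\[
vu=\Id_{E_n},\qquad\|P_mu\|\le\ee',\qquad\|vP_m\|\le\ee'.
\]
Since $u$ and $v$ have finite rank and $1<p<\infty$, both $\|u-P_{m'}u\|$ and $\|v-vP_{m'}\|$ tend to $0$ as $m'\to\infty$.

Let $\ee>0$. By the previous paragraph, we can choose inductively integers $0=m_0<m_1<\cdots$ and operators $u_n:E_n\to X$ and $v_n:Y\to E_n$ of norm at most $2K$ such that, with $\Pi_n=P_{m_n}-P_{m_{n-1}}$,
\[
v_nu_n=\Id_{E_n},\qquad\|u_n-\Pi_nu_n\|\le2^{-n}\ee,\qquad\|v_n-v_n\Pi_n\|\le2^{-n}\ee .
\]
The operators $\mathbf u_0((e_n)_n)=\sum_n\Pi_nu_ne_n$ and $\mathbf v_0y=(v_n\Pi_ny)_n$ on $Y$ have norm at most $2K$, because the $\Pi_n$ are disjoint coordinate projections. Their product $\mathbf v_0\mathbf u_0$ is the diagonal operator with entries $v_n\Pi_nu_n$, so $\|\mathbf v_0\mathbf u_0-\Id_Y\|\le2K\ee$. The operators $\mathbf u((e_n)_n)=\sum_nu_ne_n$ and $\mathbf vy=(v_ny)_n$ are within $\ee$ of $\mathbf u_0$ and $\mathbf v_0$. Hence $\mathbf v\mathbf u$ is invertible if $\ee$ is small enough. As $\mathbf u$ takes its values in $X$, Step 3 is proved.

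\smallskip
Each of $X$ and $Y$ is isomorphic to a complemented subspace of the other, and $Y\simeq\ell_p(Y)$. Pe\l czy\'nski's decomposition method gives $X\simeq X\oplus Y\simeq Y$.
\end{proof}

\subsection{Examples}

Theorem \ref{thm sums} applies to the following family of spaces.

\begin{corollary}\label{cor examples}
Let $E$ be a UMD space with the UAP and with a Schauder basis, and let $E_n$ be the span of the first $n$ basis vectors. For every $p\in(1,\infty)$, both conclusions of Theorem \ref{thm main} hold for $Y=(\sum_nE_n)_{\ell_p}$.
\end{corollary}

\begin{proof}
The space $Y$ is complemented in $\ell_p(E)$, so it is UMD and has the UAP. For $m\ge n$, $E_n$ is complemented in $E_m$, with a bound independent of $m$ and $n$. Sending the summands of $\ell_p(Y)$ into distinct summands of $Y$ of larger index, we see that $\ell_p(Y)$ is isomorphic to a complemented subspace of $Y$. By the decomposition method, $Y\simeq\ell_p(Y)$. So Theorem \ref{thm sums}(ii) applies.
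\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Take $E=\ell_r$ in Corollary \ref{cor examples}.
\end{proof}

The corollary also applies to the iterated spaces $E=\ell_{r_1}(\ell_{r_2}(\cdots\ell_{r_d}))$, with all exponents in $(1,\infty)$. It applies as well to every reflexive Orlicz sequence space, since such a space is UMD \cite{LVY} and has the UAP \cite{LT}.

\section{Final remarks and open problems}

Theorem \ref{thm sums}(i) does not require any approximation property. It applies, for instance, to the $\ell_p$-sum of the finite-dimensional Schatten classes $S_r^n$, $1<r<\infty$. Our proof of part (ii) does use the UAP, and some extra hypothesis is needed to get uniqueness among UMD subspaces of $\ell_p$-sums: Kalton \cite{K2} found, for $p\ne2$, two uniformly homeomorphic subspaces of $\ell_p$ that are not isomorphic.

\begin{pb}
Let $p,r\in(1,\infty)$ with $r\neq2$. Is $(\sum_nS_r^n)_{\ell_p}$ determined by its uniform structure?
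\end{pb}

For $p\ne r$, Theorem \ref{thm moduli} shows that a space coarsely equivalent to $\ell_p(\ell_r)$ has an equivalent $\min(p,r)$-AUS norm and an equivalent $\max(p,r)$-AUC norm. The two exponents differ, so Theorem \ref{thm JLPS} is no longer available.

\begin{pb}
Let $p,r\in(1,\infty)\setminus\{2\}$ with $p\neq r$. Is $\ell_p(\ell_r)$ determined by its uniform structure?
\end{pb}

\end{document}
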